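\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathsf M}
\newcommand{\Hs}{\mathsf H}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The spectral shift function for integrable potentials]
{Sharp high-energy asymptotics of the spectral shift function and trace
identities for integrable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient conditions on an integrable potential under
which the spectral shift function of the Schr\"odinger operator in dimension
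$d\ge2$ has, together with its primitives, a high-energy expansion with a
prescribed remainder. The expansion is complete exactly when all derivatives of
the potential are square integrable. It can then be differentiated $d-2$ times
and, in general, not more. Trace identities of integer order follow.
\end{abstract}
\maketitle

\section{Introduction}

Let $H_0=-\Delta$ and $H=-\Delta+v(x)$ act in $L_2(\R^d)$, with $v$ real and
decaying. The spectral shift function (SSF) $\xi$ of Lifshitz and
Kre\u{\i}n \cite{Kr} represents the traces of the operators $f(H)-f(H_0)$.
In particular,
\begin{equation}\label{TF}
\tr\big(e^{-tH}-e^{-tH_0}\big)=-t\int_{-\infty}^\infty\xi(\lambda)e^{-t\lambda}d\lambda .
\end{equation}
The asymptotic expansion (AE) of $\xi(\lambda)$ as $\lambda\to\infty$ goes back
to \cite{Bu,Col,Gu,Po}, where smooth rapidly decaying potentials were treated.
Robert \cite{Rob} and later, by another method, Yafaev \cite{Y} obtained it
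under the assumption
\begin{equation}\label{symb}
|\partial^\alpha v(x)|\le C_\alpha(1+|x|)^{-\rho-|\alpha|}
\quad\text{for all }\alpha,\qquad\rho>d .
\end{equation}
Put $e_a(\lambda)=\lambda^a/\Gamma(a+1)$ for $\lambda>0$, so that
$e_a'=e_{a-1}$ and $e_{-1}=e_{-2}=\dots=0$. The AE reads
\begin{equation}\label{AE}
\xi(\lambda)\sim-(4\pi)^{-d/2}\sum_{n=1}^\infty g_n\,e_{d/2-n}(\lambda),
\end{equation}
where $g_1=-\int v$, $g_2=\frac12\int v^2,\dots$ are the heat invariants. Under
\eqref{symb} it can be differentiated, and it leads to trace identities
\cite[Theorems 6.1, 6.5 and 7.1]{Y}.

Bouclet \cite{Bo} extended the AE to regularized SSF for long-range
perturbations, again of symbol type. For less regular potentials, finitely many
terms were found by Jensen \cite{Je}. Exact conditions are known for averages of
$\xi$. Smith and Zworski \cite{SZ} proved that a bounded compactly supported $v$
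lies in the Sobolev space $\Hs^m$, $m\in\mathbb N$, if and only if the trace
\eqref{TF} has an expansion of the corresponding order as $t\to0$; see \cite{Sm}
for the wave trace. Such results do not control $\xi$ pointwise, and we know of no
earlier pointwise result with a sharp condition on $v$ for $d\geq 2$.

Our aim is to find this condition. We assume only that $d\ge2$ and
\begin{equation}\label{ass}
v=\bar v\in L_1(\R^d)\cap L_q(\R^d)\quad\text{for some }q\ge2,\ q>d/2 .
\end{equation}
The SSF extends to this class by continuity. Let $\xi^{[0]}=\xi$ and
$\xi^{[j+1]}(\lambda)=\int_{-\infty}^\lambda\xi^{[j]}$. We say that $\xi$ has
\emph{an expansion of order $s>0$} if there are numbers $g_n$ such that, for
every $j=0,1,\dots$,
\begin{equation}\label{As}
\xi^{[j]}(\lambda)=-(4\pi)^{-d/2}\sum_{1\le n<s+2}g_n\,e_{d/2+j-n}(\lambda)
+O(\lambda^{d/2+j-2-s}),\quad\lambda\to\infty .
\end{equation}
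For $j=0$ this is \eqref{AE} with a remainder estimate. The relations with
$j\ge1$ fix the constants of integration, and this is the content of the trace
identities. With $\hat v(\eta)=\int e^{-i\langle x,\eta\rangle}v(x)dx$, set
\begin{equation}\label{M}
\M_0(\lambda)=\int_{|\eta|^2>\lambda}|\hat v(\eta)|^2d\eta,\qquad
\M(\lambda)=\int_{|\eta|^2>\lambda}|\hat v(\eta)|^2\,
\Omega\Big(\frac{|\eta|^2}{4\lambda}\Big)d\eta ,
\end{equation}
where $\Omega=1$ for $d\ge4$, $\Omega(y)=1+\ln_+|y-1|^{-1}$ for $d=3$, and
$\Omega(y)=1+(y-1)_+^{-1/2}$ for $d=2$ (a power $y_+^a$ is zero for $y\le0$).

Our main result, Theorem~\ref{main}, states that \emph{$\xi$ has an expansion of
order $s$ if and only if $\M(\lambda)=O(\lambda^{-s})$ and, when $s$ is an
integer, $v\in\Hs^s$.} For $d\ge4$ and non-integer $s$ this is the Besov
condition $v\in B^s_{2,\infty}$. In every dimension $d\ge2$, expansions of all
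orders exist if and only if $v\in\Hs^\infty=\bigcap_s\Hs^s$. Thus \eqref{symb}
can be replaced by $v\in L_1\cap\Hs^\infty$, and the derivatives of $v$ need not
be integrable. For such $v$ the AE \eqref{AE} can be differentiated $d-2$
times, but generically not $d-1$ times. For $d=1$ it fails in this class.

In Section~2 we expand $\xi$ in a Born series, using the spectral averaging formula
of Birman and Solomyak \cite{BS} (see also \cite{Si2}) and the uniform resolvent
bound of Kenig, Ruiz and Sogge \cite{KRS}; for this bound in trace ideals
see \cite{FS}. The main step is Section~3. There we show that the terms of degree
three and higher contribute less to the remainder than the quadratic term may, by a
power of $\lambda$. Hilbert--Schmidt norms similar to those in Lemma~\ref{high}
were used in \cite{FLLS} to bound the first primitive of $\xi$. The main theorem is
proved in Section~4, where the necessity part adapts the bootstrap argument of
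\cite{SZ}. Derivatives are studied in Section~5 and trace identities of integer
order in Section~6. We do not consider identities of half-integer order.

\section{The SSF for integrable potentials}

{\bf 1.}
All potentials below are real. We put
\[
p=\min\{q,(d+1)/2\},\qquad \delta=1-d/(2p)>0,\qquad \|v\|_*=\|v\|_1+\|v\|_p ,
\]
where $\|\cdot\|_r$ is the norm of $L_r$. The trace and Hilbert--Schmidt classes are
$\mathfrak S_1$ and $\mathfrak S_2$. For $v\in L_p$ the operator $e^{-tH}$ has a
continuous kernel given by the Feynman--Kac formula, and
$0\le e^{-tH}(x,y)\le C(t)$ uniformly on bounded subsets of $L_p$
\cite[Sections B.1, B.7]{Si}.

Let $v_0,v_1\in L_1\cap L_p$, $w=v_1-v_0$ and $H(\tau)=H_0+v_0+\tau w$. We
differentiate the kernel in $\tau$ by Duhamel's formula, integrate over the
diagonal and use the semigroup property. All integrals converge absolutely, and
\begin{equation}\label{Duh}
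\int\big(e^{-tH(1)}(x,x)-e^{-tH(0)}(x,x)\big)dx
=-t\int_0^1\!\!\int w(x)e^{-tH(\tau)}(x,x)\,dx\,d\tau .
\end{equation}
For bounded compactly supported potentials, \eqref{TF} holds
\cite[Theorem 3.1]{Y}. Let $E_\tau$ be the spectral measure of $H(\tau)$. By
\eqref{Duh} and uniqueness of the Laplace transform,
\begin{equation}\label{BS}
\int_I\big(\xi(\lambda;v_1)-\xi(\lambda;v_0)\big)d\lambda
=\int_0^1\tr\big(\sgn w\,|w|^{1/2}E_\tau(I)|w|^{1/2}\big)d\tau
\end{equation}
for bounded Borel sets $I$. Hence
$\int|\xi(\lambda;v_1)-\xi(\lambda;v_0)|e^{-t\lambda}d\lambda\le C(t)\|w\|_1$.

The map $v\mapsto\xi$ therefore extends continuously to $L_1\cap L_p$, with values
in each space $L_1(\R;e^{-t\lambda}d\lambda)$, $t>0$. This is our SSF. It satisfies
\begin{equation}\label{Z}
Z(t):=\int\big(e^{-tH}(x,x)-e^{-tH_0}(x,x)\big)dx
=-t\int\xi(\lambda)e^{-t\lambda}d\lambda ,
\end{equation}
and hence \eqref{BS}. In particular, it is Kre\u{\i}n's function whenever
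\eqref{TF} holds with a trace class difference. Convergence of potentials in $L_p$
implies norm resolvent convergence. So for a.e.\ $\lambda<0$ the number of
eigenvalues of $H$ below $\lambda$ is still $-\xi(\lambda)$.

\medskip
{\bf 2.}
We use one symbol for a convolution operator and its kernel. The kernel of
$R_0(z)=(H_0-z)^{-1}$ is expressed by a Hankel function, which gives the following
facts. We have $R_0(x;\lambda+i0)=\lambda^{d/2-1}R_0(\lambda^{1/2}x;1+i0)$. As
$x\to0$, the function $R_0(x;1+i0)$ is $O(|x|^{2-d})$, or $O(|\ln|x||)$ if $d=2$.
As $|x|\to\infty$,
\begin{equation}\label{far}
R_0(x;1+i0)=b_d|x|^{-(d-1)/2}e^{i|x|}\big(1+O(|x|^{-1})\big),\qquad b_d\ne0 .
\end{equation}
Let $\mathcal K=L_{p'}+L_\infty$, $p'=p/(p-1)$. The function $R_0(\cdot\,;z)$ is
continuous in $\mathcal K$ for $\Im z\ge0$, $z\ne0$, and its norm at $z=\lambda+i0$
is at most $C(1+|\ln\lambda|+\lambda^{d/2})$. Finally,
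\begin{equation}\label{ImR}
\Im R_0(x;\lambda+i0)=\frac\pi2(2\pi)^{-d}\lambda^{d/2-1}
\int_{\mathbb S^{d-1}}e^{i\sqrt\lambda\langle\omega,x\rangle}d\omega .
\end{equation}

Since $\int|K(x-y)v(y)|dy\le\|K\|_{\mathcal K}\|v\|_*$, the Schur test gives
\begin{equation}\label{Schur}
\big\||v_1|^{1/2}K|v_2|^{1/2}\big\|\le\|K\|_{\mathcal K}\|v_1\|_*^{1/2}\|v_2\|_*^{1/2}.
\end{equation}
We also use the Kenig--Ruiz--Sogge inequality, valid for $d/2<p\le(d+1)/2$
(see \cite{KRS} and, for $d=2$, \cite{Fr}):
\begin{equation}\label{KRS}
\big\||v_1|^{1/2}R_0(z)|v_2|^{1/2}\big\|\le C|z|^{-\delta}\|v_1\|_p^{1/2}\|v_2\|_p^{1/2}.
\end{equation}
By \eqref{Schur}, this operator is norm continuous up to the cut $(0,\infty)$.

Consider the cyclic integral
\begin{equation}\label{cyc}
\int\prod_{i=1}^kv_i(x_i)K_i(x_i-x_{i+1})\,dx_1\cdots dx_k,\qquad x_{k+1}=x_1 .
\end{equation}
Suppose that one kernel $K_j$ is bounded. Estimating it by its supremum and
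integrating along the remaining chain, we see that \eqref{cyc} converges absolutely
and is bounded by
\begin{equation}\label{crude}
\|K_j\|_\infty\prod_{i\ne j}\|K_i\|_{\mathcal K}\prod_i\|v_i\|_* .
\end{equation}
Define
\[
X_k(\lambda;v_1,\dots,v_k)=\pi^{-1}\int\prod_{i=1}^kv_i(x_i)\,
\Im\prod_{i=1}^kR_0(x_i-x_{i+1};\lambda+i0)\,dx_1\cdots dx_k .
\]
When all arguments of a multilinear form are equal, we write only one of them; we
omit it if it is $v$. Because
$\Im(z_1\cdots z_k)=\sum_jz_1\cdots z_{j-1}(\Im z_j)\bar z_{j+1}\cdots\bar z_k$,
the number $\pi X_k$ is a sum of $k$ integrals \eqref{cyc}, each with one kernel
\eqref{ImR}. The corresponding operator $|v_j|^{1/2}K_j|v_{j+1}|^{1/2}$ is an integral
of rank one operators. Its trace norm is at most
$C\lambda^{d/2-1}\|v_j\|_1^{1/2}\|v_{j+1}\|_1^{1/2}$, and \eqref{cyc} is the trace of
the product of the operators $\sgn v_i|v_i|^{1/2}K_i|v_{i+1}|^{1/2}$. By \eqref{KRS},
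\begin{equation}\label{Xk}
|X_k(\lambda;v_1,\dots,v_k)|\le C^k\lambda^{d/2-1-(k-1)\delta}\prod_i\|v_i\|_* .
\end{equation}
A change of variables gives
\begin{equation}\label{scale}
X_k(\lambda;v_1,\dots,v_k)=X_k(1;v_1^\lambda,\dots,v_k^\lambda),\qquad
v^\lambda(x)=\lambda^{-1}v(\lambda^{-1/2}x).
\end{equation}
In particular, $X_k$ is continuous for $\lambda>0$. We put $X_k=0$ for $\lambda<0$.
Note that $X_1=(4\pi)^{-d/2}e_{d/2-1}\int v$.

\begin{proposition}\label{Born}
There is $\lambda_0$, depending only on a bound for $\|v\|_p$, such that
\begin{equation}\label{series}
\xi(\lambda)=\sum_{k=1}^\infty(-1)^{k-1}k^{-1}X_k(\lambda)
\quad\text{for a.e. }\lambda>\lambda_0 .
\end{equation}
The series converges locally uniformly.
\end{proposition}

Indeed, let $G=|v|^{1/2}$, $J=\sgn v$ and $A=GR_0(z)G$. Choose $\lambda_0$ so that
$\|A\|\le1/2$ for $|z|>\lambda_0$. For $0\le\tau\le1$ the resolvent identity gives
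$G(H_0+\tau v-z)^{-1}G=(1+\tau AJ)^{-1}A$. The imaginary part of this operator is
$(1+\tau AJ)^{-1}(\Im A)(1+\tau JA^*)^{-1}$. At $z=\lambda+i0$ it is continuous in
$\mathfrak S_1$, by \eqref{ImR}. Stone's formula and \eqref{BS} now yield
\[
\pi\xi(\lambda)=\sum_{a,b\ge0}\frac{(-1)^{a+b}}{a+b+1}
\tr\big(J(AJ)^a(\Im A)(JA^*)^b\big).
\]
The traces with $a+b=k-1$ add up to $\pi X_k$. \qed

From now on $\xi$ denotes the continuous function \eqref{series} for
$\lambda>\lambda_0$.

\medskip
{\bf 3.}
Let $P_t$ be the kernel of $e^{-tH_0}$. Let $W_k(t;v_1,\dots,v_k)$ be the integral of
\eqref{cyc}, with $K_i=P_{t_i}$, over the simplex $t_1+\dots+t_k=t$, $t_i>0$, with
respect to $dt_1\cdots dt_{k-1}$. One of the $t_i$ is at least $t/k$, and we estimate
the corresponding kernel by $(k/t)^{d/2}$. We integrate the remaining chain from its ends
towards any chosen $x_j$, using
$\int_0^t\|P_\tau\|_{p'}d\tau=Ct^\delta$. This gives
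\begin{equation}\label{W1}
|W_k(t;v_1,\dots,v_k)|\le k^{1+d/2}t^{-d/2}\|v_j\|_1\prod_{i\ne j}\big(Ct^\delta\|v_i\|_p\big).
\end{equation}
An argument $v_i\equiv1$, $i\ne j$, is also allowed, and its factor is then $t$.
Suppose that two of the arguments, $w_1$ and $w_2$, are in $L_2$. The Schwarz inequality
replaces them by the pairs $(w_1^2,1)$ and $(1,w_2^2)$, whence
\begin{equation}\label{W2}
|W_k(t;v_1,\dots,v_k)|\le C_kt^{1-d/2+(k-2)\delta}\|w_1\|_2\|w_2\|_2{\prod}'\|v_i\|_p .
\end{equation}
Here and below $\prod'$ is taken over the other $k-2$ arguments. Expanding the
Feynman--Kac exponential in \eqref{Duh} and using \eqref{W1}, we obtain for small $t$
\begin{equation}\label{Zs}
Z(t)=t\sum_{k=1}^\infty(-1)^kk^{-1}W_k(t).
\end{equation}

The two families of forms are related by
\begin{equation}\label{Lap}
W_k(t;v_1,\dots,v_k)=\int_0^\infty e^{-t\lambda}X_k(\lambda;v_1,\dots,v_k)d\lambda .
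\end{equation}
This is clear for $k=1$. For $k\ge2$, fix $y_i=x_i-x_{i+1}\ne0$. The function
$\prod_iR_0(y_i;z)$ is the Laplace transform, at $-z$, of the convolution in $t$ of the
functions $P_t(y_i)$. It is analytic off $[0,\infty)$, polynomially bounded at infinity, and
$O(|\ln|z||^k)$ at zero. So the contour in the inversion formula can be folded onto the
cut, and the convolution equals
$\pi^{-1}\int_0^\infty e^{-t\lambda}\Im\prod_iR_0(y_i;\lambda+i0)d\lambda$.
Integration over the $x_i$ is justified by \eqref{crude}.

Next we pass to Fourier transforms. For $\theta_i>0$ with $\theta_1+\dots+\theta_k=1$, put
$Q=\sum_{i<j}\theta_i\theta_j|\eta_{i+1}+\dots+\eta_j|^2$ and
$\eta_1=-\eta_2-\dots-\eta_k$. For a function $f(\mu)$, set
\[
\Lambda_k[f](v_1,\dots,v_k)=(2\pi)^{-d(k-1)}\int\!\Big(\int f(Q)\prod_{i=1}^k\hat v_i(\eta_i)\,
d\eta_2\cdots d\eta_k\Big)d\theta_1\cdots d\theta_{k-1}.
\]
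Write $P_{t\theta_i}$ as a Fourier integral in a variable $\zeta_i$, and put
$\eta_i=\zeta_{i-1}-\zeta_i$. Then
$\sum\theta_i|\zeta_i|^2=|\sum\theta_i\zeta_i|^2+Q$, and one Gaussian integration gives
\begin{equation}\label{WL}
W_k(t;v_1,\dots,v_k)=(4\pi t)^{-d/2}t^{k-1}\Lambda_k[e^{-t\mu}](v_1,\dots,v_k).
\end{equation}
Suppose that all $\hat v_i$ are supported in $|\eta|\le N$. Then $\Lambda_k[f]=\int f\,d\nu$
for a finite measure $\nu$ on $[0,k^2N^2/2]$. For every real $a$, the distribution
$\lambda_+^a/\Gamma(a+1)$ has Laplace transform $t^{-a-1}$. By \eqref{Lap} and \eqref{WL},
$(4\pi)^{d/2}X_k$ is the convolution of $\nu$ with this distribution for $a=d/2-k$. Therefore
\begin{equation}\label{XL}
X_k(\lambda;v_1,\dots,v_k)=(4\pi)^{-d/2}\Lambda_k[e_{d/2-k}(\lambda-\mu)](v_1,\dots,v_k),
\qquad\lambda\ge k^2N^2 .
\end{equation}

\section{Higher terms of the Born series}

In this section $k\ge3$, constants may depend on $k$, and we suppose that
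\begin{equation}\label{M0}
\M_0(\lambda)=O(\lambda^{-s})\quad\text{for some }s\ge0 .
\end{equation}
For $s=0$ this follows from \eqref{ass}. We treat low frequencies of $v$ in subs.~1 and
high frequencies in subs.~2, and combine the results in subs.~3.

\medskip
{\bf 1.}
Fix an even $\phi\in C_0^\infty(\R^d)$ with $0\le\phi\le1$, equal to $1$ for $|\eta|\le1/2$ and
to $0$ for $|\eta|\ge1$. Define $u_N$ by $\hat u_N(\eta)=\phi(\eta/N)\hat v(\eta)$. Then
$\|u_N\|_*\le C$.

\begin{lemma}\label{dec}
Let $F$ be $X_k(\lambda;\cdot)$ or $W_k(t;\cdot)$ and $u=v$, or let $F=\Lambda_k[f]$ and $u=u_{2N}$.
Then $F(u)-F(u_N)$ is a sum of $k(k-1)$ terms $F(v_1,\dots,v_k)$ with $\|v_i\|_*\le C$. In each
term, two arguments $w_1,w_2$ satisfy $|\hat w_i|\le|\hat v|$ and $\hat w_i(\eta)=0$ for
$|\eta|<N/(4k)$.
\end{lemma}

Indeed, the difference is the sum of the $k$ terms $F(u_N,\dots,u_N,u-u_N,u,\dots,u)$. The Fourier
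transform of $w_1=u-u_N$ vanishes for $|\eta|<N/2$. If all other arguments are replaced by
$u_{N'}$, $N'=N/(2k)$, the term becomes zero, because $\eta_1+\dots+\eta_k=0$. For $W_k$ and $X_k$
we use here \eqref{WL} and \eqref{Lap}. Making these replacements one at a time, we get $k-1$ terms,
each containing $w_2=u-u_{N'}$ or $w_2=u_N-u_{N'}$. \qed

Below $N$ runs over the powers of two. Let $N_t$ be the largest one with $4k^2N_t^2t\le1$.

\begin{lemma}\label{low}
The limits $c_{k,j}=\lim_{N\to\infty}\Lambda_k[\mu^j](u_N)$ exist for $k+j<s+2+\delta$. If
$f\in C^\infty[0,1/2]$, then, as $t\to0$,
\[
\Lambda_k[f(t\mu)](u_{N_t})=\sum_{0\le j<s+2+\delta-k}\frac{f^{(j)}(0)}{j!}c_{k,j}t^j
+O\big(t^{s+2+\delta-k}|\ln t|\big).
\]
\end{lemma}

For the proof, put $|g|_N=\max_{i\le dk}\sup_{0\le\mu\le2k^2N^2}N^{2i}|g^{(i)}(\mu)|$. Suppose that
all $\hat v_i$ are supported in $|\eta|\le N$. In $\Lambda_k[g]$ we may then multiply $g(Q)$ by
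$\prod_{i\ge2}\phi(\eta_i/2N)$. By scaling, this product is the Fourier transform of a function
with $L_1$-norm at most $C|g|_N$, uniformly in $\theta$. Thus
\[
|\Lambda_k[g](v_1,\dots,v_k)|\le C|g|_N\sup_{y_1,\dots,y_k}\int\prod_i|v_i(x+y_i)|dx .
\]
We apply this to the terms given by Lemma~\ref{dec}. We have $\|w_i\|_2\le CN^{-s}$ by \eqref{M0}.
The other arguments satisfy $\|v_i\|_\infty\le CN^{d/p}=CN^{2-2\delta}$ by Bernstein's inequality.
Since $k\ge3$,
\begin{equation}\label{dyad}
|\Lambda_k[g](u_N)-\Lambda_k[g](u_{N/2})|\le C|g|_NN^{2(k-2-s-\delta)},\qquad N\ge2 .
\end{equation}
Also $|\Lambda_k[g](u_1)|\le C|g|_1$.

Taking $g=\mu^j$, we see that $c_{k,j}$ exists and differs from $\Lambda_k[\mu^j](u_{N_t})$ by
$O(t^{s+2+\delta-k-j})$. Let $m\ge0$ be the least integer with $k+m\ge s+2+\delta$, and let
$g(\mu)=f(t\mu)-\sum_{j<m}f^{(j)}(0)(t\mu)^j/j!$. Then $|g|_N\le C(tN^2)^m$ for $N\le N_t$. So
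$\Lambda_k[g](u_1)$ and each of the $O(|\ln t|)$ differences \eqref{dyad} with $N\le N_t$ are
$O(t^{s+2+\delta-k})$. \qed

\medskip
{\bf 2.}
We need an analogue of \eqref{W2} on the spectrum. Put $[w]=\|w\|_2$ for $d\ge3$, and
\[
[w]^2=\|w\|_2^2+\sup_{1\le r\le3}\int|\hat w(\eta)|^2(r-|\eta|)_+^{-1/2}d\eta\qquad\text{for }d=2 .
\]

\begin{lemma}\label{high}
Let $0<c\le1/4$ and $v_1,\dots,v_k\in L_1\cap L_p$. Suppose that two of these functions, $w_1$ and
$w_2$, are in $L_2$ and have Fourier transforms vanishing for $|\eta|<4c$. Then, for
$0<\varepsilon\le1/2$,
\[
|X_k(1;v_1,\dots,v_k)|\le C|\ln\varepsilon|^k[w_1][w_2]{\prod}'\|v_i\|_p
+C\varepsilon^{1/2}\prod_{i=1}^k\|v_i\|_* ,
\]
where $C$ depends only on $c,k,d,p$.
\end{lemma}

To prove this, choose $\psi\in C_0^\infty(1-c,1+c)$ with $0\le\psi\le1$ and $\psi=1$ near $1$. Let
$S_\varepsilon$ and $T$ be the Fourier multipliers with symbols
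\[
\beta(|\eta|)=\frac{\psi(|\eta|)}{|\eta|^2-1-i\varepsilon}\qquad\text{and}\qquad
\frac{1-\psi(|\eta|)}{|\eta|^2-1}.
\]
The second symbol is smooth, real, even and of order $-2$. So the kernel $T$ is real, and it belongs
to $L_{p'}$ because $p>d/2$. The kernel $S_\varepsilon(x)$ is the Cauchy integral, at the point
$1+i\varepsilon$, of the function $\mu\mapsto\pi^{-1}\psi(\sqrt\mu)\Im R_0(x;\mu+i0)$. Since $d\ge2$,
this function is $O((1+|x|)^{-1/2})$ and its $\mu$-derivative is $O((1+|x|)^{1/2})$. It is therefore
H\"older continuous with exponent $1/2$, uniformly in $x$. By Privalov's theorem, the limit $S_0$
satisfies $\|S_0\|_\infty\le C$ and $\|S_\varepsilon-S_0\|_\infty\le C\varepsilon^{1/2}$.

Insert $R_0(x;1+i0)=S_0(x)+T(x)$ into the definition of $X_k$. The product containing only $T$ is real
and drops out. In the other products we replace $S_0$ by $S=S_\varepsilon$. By \eqref{crude}, the error
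is at most $C\varepsilon^{1/2}\prod\|v_i\|_*$. After a cyclic permutation, it remains to estimate
\eqref{cyc} with $K_i\in\{S,T\}$ and $K_0:=K_k=S$.

Write $K_i=|K_i|^{1/2}U_i|K_i|^{1/2}$, where $|K_i|$ is the operator modulus and $U_i$ is a multiplier
of norm one. Put $B_i=|K_{i-1}|^{1/2}v_i|K_i|^{1/2}$, regarding $v_i$ as a map from $\Hs^1$ to
$\Hs^{-1}$. Let $\ell=|\ln\varepsilon|$. We have
\[
|S|=\pi^{-1}\int\psi(\sqrt\mu)|\mu-1-i\varepsilon|^{-1}\Im R_0(\mu+i0)d\mu,\qquad |T|\le CR_0(-1).
\]
Hence \eqref{KRS} gives $\||v_i|^{1/2}|K|^{1/2}\|^2\le C\ell\|v_i\|_p$ for $K=S,T$, and so
\begin{equation}\label{B}
\|B_i\|\le C\ell\|v_i\|_p .
\end{equation}

We also need two Hilbert--Schmidt estimates, for $w=w_1$ or $w_2$. The first is
\begin{equation}\label{HS1}
\big\||S|^{1/2}w|S|^{1/2}\big\|_{\mathfrak S_2}\le C\ell\,[w].
\end{equation}
The square of this norm is a constant times
$\iint|\beta(|\zeta|)\beta(|\zeta-\eta|)|\,|\hat w(\eta)|^2d\zeta d\eta$. Pass to the variables
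$r_1=|\zeta|$, $r_2=|\zeta-\eta|$. The measure $d\zeta$ becomes
\[
C_d\,r_1r_2|\eta|^{2-d}\Big(\big((r_1+r_2)^2-|\eta|^2\big)\big(|\eta|^2-(r_1-r_2)^2\big)\Big)^{(d-3)/2}dr_1dr_2
\]
on the set $|r_1-r_2|<|\eta|<r_1+r_2$. In our integral $|r_1-r_2|\le2c\le|\eta|/2$. The density is thus
bounded if $d\ge3$, and it is at most $C(r_1+r_2-|\eta|)^{-1/2}$ if $d=2$. As
$\int|\beta(r)|dr\le C\ell$, this proves \eqref{HS1}.

The second estimate is, for $m\ge0$ and $f_i\in L_p$,
\begin{equation}\label{HS2}
\big\||T|^{1/2}w\,Tf_m\cdots Tf_1|S|^{1/2}\big\|_{\mathfrak S_2}\le C\ell^{1/2}\|w\|_2\prod_{i=1}^m\|f_i\|_p .
\end{equation}
Here $|S|^{1/2}$ maps $L_2$ to $L_\infty$ with norm at most $C\ell^{1/2}$. The operator $Tf_i$ acts in
$L_\infty$ with norm at most $\|T\|_{p'}\|f_i\|_p$, and $|T|^{1/2}$ is bounded in $L_2$. So \eqref{HS2}
follows from the inequality $\|wY\|_{\mathfrak S_2}\le\|w\|_2\|Y\|_{L_2\to L_\infty}$.

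Now consider the product $B_1U_1\cdots B_kU_k$. Let $w_1=v_a$ and $w_2=v_b$, where $a<b$. If $K_a=S$, then
$B_a$ is estimated by \eqref{HS1}, or by \eqref{HS2} with $m=0$. If $K_a=T$, take the largest $j<a$
with $K_j=S$, which exists because $K_0=S$. Then $B_{j+1}U_{j+1}\cdots B_a$ is the adjoint of an
operator \eqref{HS2}. Symmetrically, if $K_{b-1}=S$, then $B_b$ is estimated by \eqref{HS1} or by the
adjoint of \eqref{HS2} with $m=0$. If $K_{b-1}=T$, take the least $j\ge b$ with $K_j=S$; then
$B_bU_b\cdots B_j$ has the form \eqref{HS2}.

The two groups of factors are disjoint. Applying \eqref{B} to the other factors, we obtain
\[
\|B_1U_1\cdots B_kU_k\|_{\mathfrak S_1}\le C\ell^k[w_1][w_2]{\prod}'\|v_i\|_p .
\]
Finally, $v_1K_1\cdots K_{k-1}v_k$ has a kernel in $L_1(\R^{2d})$. So in the Fourier representation our
product has a continuous compactly supported kernel. Its trace is the integral of this kernel over the
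diagonal, which equals \eqref{cyc}. \qed

\medskip
{\bf 3.}
Put
\[
\tilde\xi=\xi-X_1+\tfrac12X_2,\qquad
\tilde Z(t)=-t\int\tilde\xi(\lambda)e^{-t\lambda}d\lambda,\qquad
\tilde g_n=(-1)^n\sum_{k=3}^n\frac{c_{k,n-k}}{k\,(n-k)!}.
\]

\begin{proposition}\label{rest}
Assume \eqref{M0}, and let the sums below run over $3\le n<s+2+\delta$. Then
\begin{equation}\label{r1}
\tilde Z(t)=(4\pi t)^{-d/2}\Big(\sum\tilde g_nt^n+O(t^{s+2+\delta/2})\Big).
\end{equation}
If $\M(\lambda)=O(\lambda^{-\sigma})$ for some real $\sigma\le s$, then
\begin{equation}\label{r2}
\tilde\xi(\lambda)=-(4\pi)^{-d/2}\sum\tilde g_ne_{d/2-n}(\lambda)+O(\lambda^{d/2-2-\sigma-\delta/2}).
\end{equation}
If $\sigma=s$, then for all $j\ge0$
\begin{equation}\label{r3}
\tilde\xi^{[j]}(\lambda)=-(4\pi)^{-d/2}\sum\tilde g_ne_{d/2+j-n}(\lambda)+o(\lambda^{d/2+j-2-s}).
\end{equation}
\end{proposition}

Indeed, for small $t$ and large $\lambda$, the functions $\tilde Z$ and $\tilde\xi$ are the sums of the terms
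with $k\ge3$ in \eqref{Zs} and \eqref{series}. By \eqref{W1} and \eqref{Xk}, sufficiently distant tails of
these series are absorbed in the remainders. So we may fix $k$.

Lemma~\ref{dec} and \eqref{W2} give $tW_k(t)-tW_k(t;u_{N_t})=O(t^{s+2+\delta-d/2})$. To $W_k(t;u_{N_t})$ we
apply \eqref{WL} and Lemma~\ref{low} with $f(\mu)=e^{-\mu}$. This proves \eqref{r1}.

For \eqref{r2}, put $t=1/\lambda$. To $X_k(\lambda;u_{N_t})$ we apply \eqref{XL} and Lemma~\ref{low} with
$f(\mu)=e_{d/2-k}(1-\mu)$. Since $f^{(j)}(0)=(-1)^j/\Gamma(d/2-k-j+1)$, this produces the sum in
\eqref{r2}. We decompose $X_k(\lambda)-X_k(\lambda;u_{N_t})$ by Lemma~\ref{dec} and rescale by \eqref{scale}.
As $N_t>\sqrt\lambda/(4k)$, Lemma~\ref{high} applies with $c=(8k)^{-2}$. We have
\[
\|v_i^\lambda\|_p\le C\lambda^{-\delta},\qquad\|v_i^\lambda\|_*\le C\lambda^{d/2},\qquad
[w_i^\lambda]^2\le C\lambda^{d/2-2-\sigma}\ln\lambda .
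\]
For $d\ge3$ the last bound follows from $\|w^\lambda\|_2^2=\lambda^{d/2-2}\|w\|_2^2$ and \eqref{M0}. For $d=2$,
let $1\le r\le3$ and $0<h\le1/2$. The boundedness of $\hat v$ and the bound on $\M((r-h)^2\lambda/4)$ give
\[
h^{-1/2}\int_{r-h<|\eta|<r}|\hat v(\sqrt\lambda\,\eta)|^2d\eta\le C\min\{h^{1/2},\lambda^{-1-\sigma}\},
\]
and we sum over $h=1/2,1/4,\dots$. Now take $\varepsilon$ in Lemma~\ref{high} to be a sufficiently high
power of $1/\lambda$. We obtain
$X_k(\lambda)-X_k(\lambda;u_{N_t})=O(\lambda^{d/2-2-\sigma-\delta}\ln^{k+1}\lambda)$, which proves \eqref{r2}.

Finally, let $\sigma=s$. Choose a non-integer $\alpha$ with $d/2-2-s-\delta/2\le\alpha<d/2-2-s$. Repeated
integration of \eqref{r2} gives
\[
\tilde\xi^{[j]}=-(4\pi)^{-d/2}\sum\tilde g_ne_{d/2+j-n}+\sum_{1\le i<-\alpha}\gamma_i\,e_{j-i}+O(\lambda^{\alpha+j}),
\]
where the constants of integration $\gamma_i$ do not depend on $j$. Take $j$ so large that all exponents are
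positive, and use $\tilde Z(t)=-t^{j+1}\int\tilde\xi^{[j]}e^{-t\lambda}d\lambda$. Then
$\tilde Z(t)=(4\pi t)^{-d/2}\sum\tilde g_nt^n-\sum\gamma_it^i+O(t^{-\alpha})$. By \eqref{r1}, all $\gamma_i$
vanish, and \eqref{r3} follows. \qed

\section{High-energy asymptotics of the SSF}

{\bf 1.}
The quadratic term can be computed. By \eqref{WL},
\begin{equation}\label{Phi}
W_2(t)=(4\pi t)^{-d/2}t\,\Phi(t),\qquad
\Phi(t)=(2\pi)^{-d}\int\!\!\int_0^1|\hat v(\eta)|^2e^{-t\theta(1-\theta)|\eta|^2}d\theta\,d\eta .
\end{equation}
Let $a=d/2-2+j$. Inverting the Laplace transform in \eqref{Lap}, we find
\begin{equation}\label{X2}
X_2^{[j]}(\lambda)=(4\pi)^{-d/2}(2\pi)^{-d}\lambda^a\int|\hat v(\eta)|^2h_a(y)\,d\eta,
\qquad y=\frac{|\eta|^2}{4\lambda},
\end{equation}
where
\[
h_a(y)=\int_0^1\frac{(1-4\theta(1-\theta)y)_+^a}{\Gamma(a+1)}d\theta\quad(a>-1),\qquad
h_{-1}(y)=\tfrac12y^{-1/2}(y-1)_+^{-1/2}.
\]
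The functions $h_a$ are nonnegative and smooth on $[0,1)$. They are bounded for $a\ge0$, and
$h_{-1/2}(y)=(4\pi y)^{-1/2}\ln|(1+\sqrt y)/(1-\sqrt y)|$. Since $|\hat v|^2$ is bounded, continuous and
integrable, both sides of \eqref{X2} are continuous for $\lambda>0$. Let $\lambda^aY_a(\lambda)$ be the part of the
right-hand side of \eqref{X2} coming from $|\eta|^2>\lambda$. Comparing $h_a$ with $\Omega$, we see that
\begin{equation}\label{YM}
0\le Y_a\le C\M,\qquad\M\le C(\M_0+Y_{d/2-2}).
\end{equation}
Separating the shell $|y-1|<h$ in \eqref{M}, we also get
\begin{equation}\label{MM}
\M(\lambda)\le\Omega(1+h)\M_0(\lambda)+C\lambda^{d/2}h^{1/2},\qquad0<h\le1/2 .
\end{equation}

For $s>0$, let $(B_s)$ denote condition \eqref{M0} if $s$ is not an integer, and the condition $v\in\Hs^s$ if it is. Put
\begin{equation}\label{gn}
\begin{gathered}
c_{2,l}=(2\pi)^{-d}\frac{l!^2}{(2l+1)!}\int|\eta|^{2l}|\hat v|^2d\eta,\\
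g_1=-\int v\,dx,\qquad g_n=\frac{(-1)^nc_{2,n-2}}{2\,(n-2)!}+\tilde g_n\quad(n\ge2).
\end{gathered}
\end{equation}
Let $m=\lceil s\rceil$, and let $\Pi$ be the Taylor polynomial of $h_a$ of order $m-1$ at zero. Then
$|h_a-\Pi|\le Cy^m$ for $y\le1/4$, and $|\Pi|\le Cy^{m-1}$ for $y>1/4$. Under $(B_s)$,
\[
\int|\hat v|^2\min\{y^m,y^{m-1}\}d\eta=O(\lambda^{-s}).
\]
This is obvious for integer $s$ and follows by dyadic summation otherwise. Hence $(B_s)$ implies
\begin{equation}\label{X2as}
X_2^{[j]}(\lambda)=(4\pi)^{-d/2}\sum_{0\le l<s}\frac{(-1)^l}{l!}c_{2,l}\,e_{a-l}(\lambda)
+\lambda^a\big(Y_a(\lambda)+O(\lambda^{-s})\big).
\end{equation}
The same argument applies to $\Phi$. Together with \eqref{r1} it shows that, under $(B_s)$,
\begin{equation}\label{heat}
Z(t)=(4\pi t)^{-d/2}\Big(\sum_{1\le n<s+2}g_nt^n+O(t^{s+2})\Big).
\end{equation}
Thus the numbers $g_n$ in \eqref{gn} are the heat invariants.

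\medskip
{\bf 2.}
We can now prove the main result.

\begin{theorem}\label{main}
Let $d\ge2$, let $v$ satisfy \eqref{ass}, and let $s>0$. The SSF has an expansion \eqref{As} of order $s$ if and only
if $\M(\lambda)=O(\lambda^{-s})$ and, when $s$ is an integer, $v\in\Hs^s$. In this case the coefficients are the heat
invariants \eqref{gn}.
\end{theorem}

Indeed, the stated condition implies $(B_s)$, because $\M_0\le\M$. Since $\xi=X_1-\frac12X_2+\tilde\xi$, relations
\eqref{As} follow from \eqref{r3}, \eqref{YM} and \eqref{X2as}.

Conversely, suppose that \eqref{As} holds with some numbers $g_n$. Inserting it, with $j$ large, into
$Z(t)=-t^{j+1}\int\xi^{[j]}e^{-t\lambda}d\lambda$, we obtain \eqref{heat} with these numbers.

We first prove $(B_s)$. Suppose that $\M_0(\lambda)=O(\lambda^{-\sigma})$ for some $\sigma\in[0,s)$; this is true for
$\sigma=0$. Put $\sigma'=\min\{s,\sigma+\delta/2\}$ and $m=\lceil\sigma'\rceil$. We combine \eqref{heat} and \eqref{Phi}
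with \eqref{r1}, in which $s$ is replaced by $\sigma$. It follows that $\Phi(t)$ is a polynomial of degree less than
$m$, up to $O(t^{\sigma'})$. There is no term with $t^{-1}$, since $\Phi$ is continuous at zero. Taking the $m$-th
difference of $\Phi$ at zero with step $t$, we get
\[
\int\!\!\int_0^1|\hat v(\eta)|^2\big(1-e^{-t\theta(1-\theta)|\eta|^2}\big)^md\theta\,d\eta=O(t^{\sigma'}).
\]
Therefore $\M_0(1/t)=O(t^{\sigma'})$. If $\sigma'=m$, Fatou's lemma also gives $v\in\Hs^m$. After finitely many steps we
reach $(B_s)$. By uniqueness of the expansion \eqref{heat}, the $g_n$ are the numbers \eqref{gn}.

It remains to estimate $\M$, which is needed only for $d=2,3$. Suppose that $\M(\lambda)=O(\lambda^{-\sigma})$ for some
$\sigma<s$; by \eqref{MM}, this is true for $\sigma=-d/2$. Comparing \eqref{As} for $j=0$ with \eqref{r2} and
\eqref{X2as}, we find $Y_{d/2-2}(\lambda)=O(\lambda^{-\sigma'})$, where again $\sigma'=\min\{s,\sigma+\delta/2\}$. By
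\eqref{YM}, $\M(\lambda)=O(\lambda^{-\sigma'})$. Finitely many steps lead to $\sigma'=s$. \qed

\begin{corollary}\label{compl}
Let $d\ge2$ and assume \eqref{ass}. The SSF has expansions of all orders if and only if $v\in\Hs^\infty$. In particular,
\eqref{AE} holds for every real $v\in L_1\cap\Hs^\infty$. For even $d$, the function $\xi(\lambda)$ equals a polynomial
up to $O(\lambda^{-\infty})$ if and only if $v\in\Hs^\infty$.
\end{corollary}

Indeed, take $h$ in \eqref{MM} to be a high power of $1/\lambda$. Then $\M_0=O(\lambda^{-\infty})$ implies
$\M=O(\lambda^{-\infty})$, and the first assertion follows. In the last assertion, the polynomial has degree at most
$d/2-1$ by \eqref{Xk} and \eqref{series}, and we use the next remark. \qed

\medskip
{\bf 3.}
We add some comments on the formulation.

\begin{remark}
The relation \eqref{As} with $j=0$ implies all the others if $s<d/2-1$, because the exponent of the remainder then exceeds
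$-1$. It also does so if $d$ is even and $s$ is not an integer. In that case the $g_n$ with $n>d/2$ do not occur for $j=0$,
and $g_{d/2+j}$ can be chosen to absorb the constant of the $j$-th integration.

For odd $d$, the relations with $j\ge1$ cannot always be omitted. Let $d=3$ and $v=e^{-|x|}$. Then
$\hat v=8\pi(1+|\eta|^2)^{-2}$, and $\M(\lambda)$ has exact order $\lambda^{-5/2}$. The function
$X_2(\kappa^2)=(4\pi)^{-1}\int_0^\infty e^{-r}(1+r+r^2/3)\sin(2\kappa r)dr$ is odd and rational in $\kappa$. By \eqref{r2},
the relation with $j=0$ holds for $s=5/2+\delta/2$. Yet Theorem~\ref{main} excludes an expansion of this order.
\end{remark}

\begin{remark}\label{little}
Let $d\ge4$ and $v\in\Hs^s$ with an integer $s\ge0$. Then the term $n=s+2$ can be included in \eqref{As}, with $O$ replaced
by $o$. Indeed, $h_a$ differs from its Taylor polynomial of order $s$ by at most $Cy^s\min\{y,1\}$. So we can use dominated
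convergence in \eqref{X2}, together with \eqref{r3}. For $d=3$, estimate \eqref{MM} shows that \eqref{M0} implies
$\M=O(\lambda^{-s}\ln\lambda)$.
\end{remark}

\begin{remark}
For $d=1$, the AE \eqref{AE} fails for some $v\in L_1\cap\Hs^\infty$. Expanding the logarithm of the perturbation
determinant, we have
\[
\xi(\kappa^2)=\frac1{2\pi\kappa}\int v\,dx+\frac{F_\kappa(v)}{8\pi\kappa^2}+O(\kappa^{-3}),\qquad
F_\kappa(v)=\iint v(x)v(y)\sin(2\kappa|x-y|)dxdy .
\]
If \eqref{AE} always held, the uniform boundedness principle would give
$\kappa|F_\kappa(v)|\le C(\|v\|_1+\|v\|_{\Hs^l})^2$ for some $l$ and all $\kappa\ge1$. Take
$v=R^{-1}\varphi(x/R)\cos((2\kappa-R^{-1})x)$, where $0\le\varphi\in C_0^\infty(0,1)$ and $\int\varphi=1$. As $R\to\infty$,
we have $\|v\|_1\le1$, $\|v\|_{\Hs^l}\to0$ and $F_\kappa(v)\to\frac14\iint\varphi(x)\varphi(y)\sin|x-y|\,dxdy>0$. For large
$\kappa$ this is a contradiction.
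\end{remark}

\section{Derivatives of the SSF}

We say that \eqref{AE} can be differentiated $m$ times if $\xi\in C^m$ for large $\lambda$ and the derivatives of order at
most $m$ have the termwise differentiated AE.

\begin{theorem}\label{diff}
Let $d\ge2$, and let $\mathcal X$ be the Fr\'echet space of real functions in $L_1\cap\Hs^\infty$.
\begin{itemize}
\item[(i)] For every $v\in\mathcal X$, the AE \eqref{AE} can be differentiated $d-2$ times.
\item[(ii)] If also $\langle x,\nabla\rangle^jv\in L_1\cap L_p$ for all $j$, it can be differentiated any number of times.
\item[(iii)] The set of $v\in\mathcal X$ for which it can be differentiated $d-1$ times is meagre.
\end{itemize}
\end{theorem}

Part (ii) covers the potentials \eqref{symb}. We prove (i) and (ii) in subs.~1 and (iii) in subs.~2.

\medskip
{\bf 1.}
On an interval of length one we use the elementary inequality
\begin{equation}\label{LK}
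\sup|f^{(m)}|\le C\big(h^{-m}\sup|f|+h^{j-m}\sup|f^{(j)}|\big),\qquad0<h\le1,\quad m<j .
\end{equation}
In case (ii), the map $\lambda\mapsto v^\lambda$ is smooth with values in $L_1\cap L_p$. By \eqref{scale}, the operator
$\lambda\partial_\lambda$ acts on $X_k$ by the Leibniz rule, replacing an argument $v_i$ by
$-v_i-\frac12\langle x,\nabla\rangle v_i$. So \eqref{Xk} shows that, on a fixed half-line, $\xi$ is smooth and
$\xi^{(j)}=O(\lambda^{d/2})$ for all $j$. Now apply \eqref{LK} to the difference between $\xi$ and a long partial sum of
\eqref{AE}.

In case (i) we may assume that $d\ge3$. Define $A_L$, $X_{k,L}$ and $\xi_L=\sum(-1)^{k-1}k^{-1}X_{k,L}$ as in
Proposition~\ref{Born}, but with the kernel $R(x)=R_0(x;\lambda+i0)$ replaced by $R_L(x)=\phi(x/L)R(x)$. Since
\[
A_L=(2\pi)^{-d}\int\hat\phi(\eta)e^{i\langle x,\eta\rangle/L}Ae^{-i\langle x,\eta\rangle/L}d\eta,
\]
there is $\lambda_1\ge1$ such that $\|A\|,\|A_L\|\le1/2$ for all $L>0$ and $\lambda\ge\lambda_1$. Let $\lambda\ge\lambda_1$
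and $L\ge1$.

The Hankel function gives $|\partial_\lambda^jR_L(x)|\le C_j\lambda^{d/2}L^j(1+|x|^{2-d})$. By \eqref{Schur},
$\|\partial_\lambda^jA_L\|\le C_j\lambda^{d/2}L^j$. The same bound holds for $\|\partial_\lambda^j\Im A_L\|_{\mathfrak S_1}$.
Indeed, $\|Gf(-i\nabla)G\|_{\mathfrak S_1}\le\|v\|_1\|f\|_1$, and $\Im A_L$ has this form with
$f(\eta)=C\lambda^{d/2-1}\int_{\mathbb S^{d-1}}L^d\hat\phi(L(\eta-\sqrt\lambda\omega))d\omega$. Differentiating the traces
which make up $X_{k,L}$, we obtain
\begin{equation}\label{d1}
|\xi_L^{(j)}(\lambda)|\le C_j\lambda^{(j+1)d/2}L^j .
\end{equation}

Next, the function $R-R_L$ vanishes for $|x|<L/2$. A closed $k$-gon cannot have one side of length at least $L/2$ and all
others of length at most $L'=L/(2k)$. Arguing as in Lemma~\ref{dec}, we write $\pi(X_k-X_{k,L})$ as the imaginary part of a sum
of $k(k-1)$ integrals \eqref{cyc}. In each of them, two kernels are dominated by $|R|$ and vanish for $|x|<L/(4k)$. The others
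are $R$, $R_L$ or $R_{L'}$. For the two special kernels $K$, we have
$\|GKG\|_{\mathfrak S_2}\le\|v\|_1\|K\|_\infty\le Ck^d\lambda^{d/2}L^{-(d-1)/2}$. Summing over $k$, we get
\begin{equation}\label{d2}
|\xi(\lambda)-\xi_L(\lambda)|\le C\lambda^dL^{1-d}.
\end{equation}

Let $m\le d-2$, $j=4d^2$, $b=(j+1)d/2$ and $h=L^{-1-1/(2d)}$. Then $h^{-m}L^{1-d}$ and $h^{j-m}L^j$ do not exceed $L^{-1/2}$. By
\eqref{LK}--\eqref{d2}, $|(\xi_{2L}-\xi_L)^{(m)}|\le C\lambda^bL^{-1/2}$. Summing over $L,2L,4L,\dots$, we see that $\xi\in C^m$ and
$|(\xi-\xi_L)^{(m)}|\le C\lambda^bL^{-1/2}$.

Fix $r>0$, and on the interval $[\lambda,\lambda+1]$ take $L=\lambda^r$. Let $\Pi$ be a partial sum of \eqref{AE} so long that
$\xi-\Pi=O(L^{1-d})$. Applying \eqref{LK} to $\xi_L-\Pi$, we conclude that $(\xi-\Pi)^{(m)}=O(\lambda^{b-r/2})$. Since $r$ is
arbitrary, (i) follows.

\medskip
{\bf 2.}
Let $\mathcal X_n$ be the set of $v\in\mathcal X$ such that $|(\xi-X_1)^{(d-1)}|\le n\lambda^{-d/2-1}$ on $(n,\infty)$, in the sense of
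distributions. These sets are closed, and their union contains the set in (iii). Suppose that some $\mathcal X_n$ has an interior
point. Then there are $v_0\in C_0^\infty$, $l$ and $\epsilon>0$ such that $v_0+w\in\mathcal X_n$ whenever
$\|w\|_1+\|w\|_{\Hs^l}\le2\epsilon$.

Fix a large $\kappa$, a unit vector $\omega$, and $w\in C_0^\infty$ with $\|w\|_1+\|w\|_{\Hs^l}\le\epsilon$ and $\|w\|_p\le1$. Put
$w_i=w(\cdot-y_i)$, where $|y_1|=|y_2|=L$ and $y_1-y_2=L\omega$. The function
\[
D(\lambda)=\xi(\lambda;v_0+w_1+w_2)-\xi(\lambda;v_0+w_1)-\xi(\lambda;v_0+w_2)+\xi(\lambda;v_0)
\]
satisfies $|D^{(d-1)}|\le4n\lambda^{-d/2-1}$. We study it for $|\lambda-\kappa^2|\le1$ and $L\to\infty$. Below $C_\kappa$ is
independent of $w$ and $L$.

By \eqref{series}, $D$ is the sum of the terms $(-1)^{k-1}k^{-1}X_k(\lambda;v_1,\dots,v_k)$ with $v_i\in\{v_0,w_1,w_2\}$ in which both
$w_1$ and $w_2$ occur. There are at most $3^k$ of them for each $k$. If $\kappa$ is large, depending only on $v_0$, all operators
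$|v_i|^{1/2}R|v_{i+1}|^{1/2}$ have norm at most $1/6$. If $v_i\ne v_{i+1}$ and $L$ is large, the Hilbert--Schmidt norm is at most
$C_\kappa L^{-(d-1)/2}$. A term containing $v_0$ has at least three factors of this kind. Any other term has at least two, and each of its
remaining factors has norm at most $C\|w\|_p$. Hence
\[
L^{d-1}|D(\lambda)+X_2(\lambda;w_1,w_2)|\le C_\kappa\|w\|_p+o(1).
\]
On the other hand, by \eqref{far},
\[
\pi L^{d-1}X_2(\lambda;w_1,w_2)=\lambda^{(d-3)/2}|\hat w(2\sqrt\lambda\,\omega)|^2\Im\big(b_d^2e^{2i\sqrt\lambda L}\big)+o(1).
\]

Choose a point $\lambda=\kappa^2+O(L^{-1})$ at which $b_d^2e^{2i\sqrt\lambda L}$ is purely imaginary. Take there the difference of $D$ of order
$d-1$ with step $\pi\kappa/L$. Each step changes the phase by $\pi+o(1)$. We compare the result with the bound on $D^{(d-1)}$ and let
$L\to\infty$. This gives
\[
|\hat w(2\kappa\omega)|^2\le Cn\kappa^{-d}+C_\kappa\|w\|_p ,
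\]
where $C$ depends only on $d$.

Now take $w=\frac\epsilon2r^{-d}\varphi(x/r)\cos(2\kappa\langle\omega,x\rangle)$, where $0\le\varphi\in C_0^\infty$ and $\int\varphi=1$. As
$r\to\infty$, the norms $\|w\|_{\Hs^l}$ and $\|w\|_p$ tend to zero, $\|w\|_1\le\epsilon/2$, and $\hat w(2\kappa\omega)\to\epsilon/4$. Thus
$\epsilon^2\le16Cn\kappa^{-d}$, which is false for large $\kappa$. This proves (iii). \qed

\section{Trace identities}

Let $\lambda_i$ be the negative eigenvalues of $H$, counted with multiplicity. There may be infinitely many of them. Since $\xi$ is locally
integrable and $-\xi$ is their counting function, we have
\begin{equation}\label{neg}
\int_{-\infty}^0\xi(\lambda)\lambda^{n-1}d\lambda=n^{-1}\sum_i\lambda_i^n,\qquad n=1,2,\dots
\end{equation}

\begin{theorem}\label{trace}
Let $d\ge2$, $n\ge1$, and assume \eqref{ass}. Suppose that $\M(\lambda)=O(\lambda^{-s})$ for some $s>d/2+n-2$, or that $d\ge4$ is even and
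$v\in\Hs^{d/2+n-2}$. Then
\begin{multline*}
\lim_{R\to\infty}\int_0^R\Big(\xi(\lambda)+(4\pi)^{-d/2}\sum_{1\le l<d/2+n}g_l\,e_{d/2-l}(\lambda)\Big)\lambda^{n-1}d\lambda
+n^{-1}\sum_i\lambda_i^n\\
=\begin{cases}0,&d\text{ odd},\\(-1)^n(n-1)!\,(4\pi)^{-d/2}g_{d/2+n},&d\text{ even}.\end{cases}
\end{multline*}
In particular, all these identities hold for every real $v\in L_1\cap\Hs^\infty$.
\end{theorem}

Indeed, in the first case we may assume that $s$ is not an integer. Theorem~\ref{main} or Remark~\ref{little} gives
\[
\xi^{[j]}(R)=-(4\pi)^{-d/2}\sum_{1\le l\le d/2+n}g_l\,e_{d/2+j-l}(R)+o(R^{j-n}).
\]
We substitute this into the formula of repeated integration by parts,
\[
\int_{-\infty}^R\xi(\lambda)\lambda^{n-1}d\lambda=\sum_{j=1}^n(-1)^{j-1}\frac{(n-1)!}{(n-j)!}R^{n-j}\xi^{[j]}(R).
\]
The remainders contribute $o(1)$. For $l<d/2+n$, the coefficient of $-(4\pi)^{-d/2}g_l$ is a multiple of $R^{d/2+n-l}$ whose derivative is
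$R^{n-1}e_{d/2-l}(R)$. It therefore equals $\int_0^Re_{d/2-l}(\lambda)\lambda^{n-1}d\lambda$. The value $l=d/2+n$ occurs only for even $d$.
Then only $j=n$ contributes, and the coefficient is $(-1)^{n-1}(n-1)!$. It remains to use \eqref{neg}. \qed

For even $d\ge4$, the condition $v\in\Hs^{d/2+n-2}$ is exactly what makes the quadratic part of $g_{d/2+n}$ in \eqref{gn} finite.

\begin{thebibliography}{99}

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, Remarks on the spectral shift function,
J. Soviet Math. {\bf 3} (1975), 408--419.

\bibitem{Bo} J.-M. Bouclet, Spectral distributions for long range perturbations,
J. Funct. Anal. {\bf 212} (2004), 431--471.

\bibitem{Bu} V. S. Buslaev, Trace formulas for the Schr\"odinger operator in three-dimensional space,
Dokl. Akad. Nauk SSSR {\bf 143} (1962), 1067--1070.

\bibitem{Col} Y. Colin de Verdi\`ere, Une formule de traces pour l'op\'erateur de Schr\"odinger dans $\R^3$,
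Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981), 27--39.

\bibitem{Fr} R. L. Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials,
Bull. Lond. Math. Soc. {\bf 43} (2011), 745--750.

\bibitem{FLLS} R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, A positive density analogue of the
Lieb--Thirring inequality, Duke Math. J. {\bf 162} (2013), 435--495.

\bibitem{FS} R. L. Frank and J. Sabin, Restriction theorems for orthonormal functions, Strichartz inequalities,
and uniform Sobolev estimates, Amer. J. Math. {\bf 139} (2017), 1649--1691.

\bibitem{Gu} L. Guillop\'e, Une formule de trace pour l'op\'erateur de Schr\"odinger dans $\R^n$,
Th\`ese, Grenoble, 1981.

\bibitem{Je} A. Jensen, High energy asymptotics for the total scattering phase in potential scattering theory,
Lecture Notes in Math. {\bf 1450}, Springer, 1990, 187--195.

\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for
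second order constant coefficient differential operators, Duke Math. J. {\bf 55} (1987), 329--347.

\bibitem{Kr} M. G. Kre\u{\i}n, On the trace formula in perturbation theory, Mat. Sb. {\bf 33} (1953), 597--626.

\bibitem{Po} G. Popov, Asymptotic behaviour of the scattering phase for the Schr\"odinger operator,
C. R. Acad. Bulgare Sci. {\bf 35} (1982), 885--888.

\bibitem{Rob} D. Robert, Asymptotique \`a grande \'energie de la phase de diffusion pour un potentiel,
Asymptotic Anal. {\bf 3} (1991), 301--320.

\bibitem{Si} B. Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc. {\bf 7} (1982), 447--526.

\bibitem{Si2} B. Simon, Spectral averaging and the Krein spectral shift,
Proc. Amer. Math. Soc. {\bf 126} (1998), 1409--1413.

\bibitem{Sm} H. F. Smith, On the trace of the wave group and regularity of potentials, arXiv:2104.00833.

\bibitem{SZ} H. F. Smith and M. Zworski, Heat traces and existence of scattering resonances for bounded potentials,
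Ann. Inst. Fourier {\bf 66} (2016), 455--475.

\bibitem{Y} D. R. Yafaev, Perturbation determinants, the spectral shift function, trace identities, and all that,
Funct. Anal. Appl. {\bf 41} (2007), 217--236; arXiv:math/0701301.

\end{thebibliography}

\end{document}
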